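\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.85cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bL}{\mathbf{L}}

\title[Linking numbers and Gaussian measures]{Linking numbers and Gaussian measures in arithmetic hyperbolic manifolds}
\author{Claude}
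\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Christensen's theorem that generating series of linking numbers in arithmetic hyperbolic manifolds can be completed to non-holomorphic Hilbert--Siegel modular forms. The geometric part of the theorem is reduced to the Gaussian measure of a half-space, and the analytic part to that of a truncated cone. The proof also shows that the regularized linking numbers of intersecting cycles, which were known to be rational, lie in $\frac12\Z$.
\end{abstract}
\maketitle

\section{Introduction}

Christensen \cite{C2} recently proved that the linking numbers of a fixed totally geodesic cycle with the special cycles of an arithmetic hyperbolic manifold are the coefficients of the holomorphic part of a Hilbert--Siegel modular form. His theorem covers every odd dimension, every genus and every totally real base field, and extends his work on $3$-folds \cite{C1}. In this paper we give a simpler proof, in the same generality.

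The theorem belongs to a line of work in which the theta forms of Kudla and Millson \cite{KM} are integrated over chains with boundary. In genus $1$ this produces the indefinite theta series of \cite{Zw,ABMP}, as shown in \cite{Ku2,FK1}, and series of winding and linking numbers \cite{BFIL,FK2}. Integrals over geodesic simplices in higher genus were studied by Livinskyi \cite{Li} and Roehrig \cite{Ro}. We keep the framework of \cite{FK2,C1,C2}, where a transgression equation splits such an integral into a holomorphic term and a boundary term. We also use the description of the Kudla--Millson form as the pullback of a Gaussian, which comes from \cite{MQ,Ga,Br} and is explicit in \cite{C2}. Our contribution is the treatment of the two terms, which is the main work in \cite{C2}.

\subsection*{Results}

Let $(\bV,Q)$ be a quadratic space over a totally real field $F$, of signature $(n,1)$ at the first real place and positive definite at the others. Let $\bL\subset\bV$ be an even lattice with dual $\bL^\#$. Let $M=\Gamma\backslash\cH$ be the hyperbolic $n$-manifold of a torsion-free arithmetic group $\Gamma\subset\SO^0(\bL)$ acting trivially on $\bL^\#/\bL$. For $T\in\Sym_m(F)$ and $\mu\in(\bL^\#/\bL)^m$ there is a special cycle $c_\mu(T)$ of codimension $m$ in $M$. It comes with a Kudla--Millson form $\Theta_{T,\mu}(\varphi_v)$ and a transgression form $\Theta_{T,\mu}(\psi_v)$, which depend on a positive definite real matrix $v$. The definitions are recalled in Sections \ref{sec:cycles} and \ref{sec:forms}.

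Let $c$ be a closed oriented totally geodesic $(m-1)$-cycle which bounds a chain $\sigma$, and let $s\in H_m(M,c)$ be the class of $\sigma$. Put
\begin{equation}\label{eq:defs}
\iota_\mu(T;s)=\lim_{t\to\infty}\int_\sigma\Theta_{T,\mu}(\varphi_{tv}),
\qquad
\beta_\mu(T,v;c)=-\int_1^\infty\!\!\int_c\Theta_{T,\mu}(\psi_{tv})\,\frac{dt}{t}.
\end{equation}
With $\mathfrak e_\mu$ the standard basis of the Weil representation $\rho_\bL$, and with $v=\im\tau^{(1)}$, let
\[
I_\bL(\tau;s)=\sum_{\mu,T}\iota_\mu(T;s)\,q^T\mathfrak e_\mu,
\qquad
G^*_\bL(\tau;c)=\sum_{\mu,T}\beta_\mu(T,v;c)\,q^T\mathfrak e_\mu .
\]

\begin{theorem}\label{thm:main}
Let $n$ be odd.
\begin{enumerate}
\item[(a)] The limit $\iota_\mu(T;s)$ exists, is independent of $v$, and lies in $\frac12\Z$. It vanishes unless $T$ is totally positive definite. If $c$ and $c_\mu(T)$ are disjoint, it is their linking number with respect to $s$.
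\item[(b)] The integrals $\beta_\mu$ and the series $I_\bL$ and $G^*_\bL$ converge absolutely, and $I_\bL$ is holomorphic.
\item[(c)] The sum $I_\bL(\tau;s)+G^*_\bL(\tau;c)$ obeys the transformation law of a Hilbert--Siegel modular form for $\Sp_m(\cO)$, of parallel weight $\frac{n+1}{2}$ and type $\rho_\bL$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{C2} in its vector-valued form \cite[Theorem 6.3]{C2}, together with the statements about coefficients and convergence on which it rests. (For the sign of $\beta_\mu$ see Example \ref{ex:zwegers}.) The assertion $\iota_\mu(T;s)\in\frac12\Z$ is stronger than the rationality proved there, and settles the question raised in \cite[Remark 4.2]{C2}. It was known in the setting of \cite{C1}, where $(n,m)=(3,2)$.

In \cite{C2}, the limit in (a) is computed by passing to a finite cover in which a special cycle embeds, and deforming $c$ inside a tubular neighborhood of that cycle. Part (b) is proved by evaluating an orbital integral, bounding the number of $\Gamma$-orbits with a given Gram matrix, and applying a see-saw identity over an extension of $F$.

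We replace all of these steps by one observation. The forms in \eqref{eq:defs} are sums of pullbacks of Gaussian forms along linear maps $u_X$ to $\R^m$. A component of $c$ lifts to a hyperboloid in a subspace $V'$ whose dimension is also $m$. So the restriction of $u_X$ to $V'$ is a square matrix, and its rank determines the contribution of $X$.
\begin{itemize}
\item In rank $m$, the map $u_X$ embeds the cone over the hyperboloid in $\R^m$. The contribution to $\beta$ is, up to sign, the Gaussian measure of a truncated cone. A tail bound gives (b).
\item In rank $m-1$, if $u_X$ has a zero on the hyperboloid, it maps the hyperboloid diffeomorphically onto a hyperplane. This hyperplane bounds a half-space, whose Gaussian measure is $\frac12$ for every $v$. This gives (a).
\item In lower rank, every $(m-1)$-form pulls back to zero.
\end{itemize}
Part (c) then follows from Stokes' theorem and the modularity of the theta form, which we check directly. Beyond standard analysis and topology, the only input is Weil's theorem on theta functions.

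\subsection*{Outlook}

The proofs of (a) and (b) use neither the parity of $n$ nor any arithmetic description of $c$. They do use the signature: for $\mathrm O(p,q)$ with $q>1$, the analogue of $u_X$ is a section of a curved bundle, and we do not know a substitute for linearity. We do not revisit the results of \cite{C2} on differential characters, which play no part in Theorem \ref{thm:main}.

\subsection*{Notation}

The field $F$ has degree $r$, ring of integers $\cO$, different $\mathfrak d$ and finite adeles $\mathbb A_f$. A superscript $(l)$ refers to the $l$th real place. We write $\mathfrak H_m$ for the Siegel upper half-space of genus $m$, and $q^T=\exp(2\pi i\sum_l\tr(\tau^{(l)}T^{(l)}))$ for $\tau\in\mathfrak H_m^r$. Elements $w\in\R^m$ are rows, and $v[w]=w\,v\,{}^tw$.

\section{Special cycles}\label{sec:cycles}

\subsection{Symmetric spaces}

Let $(\;,\;)$ be the bilinear form with $(x,x)=2Q(x)$. Write $V_\infty=\bV\otimes_{\mathbb Q}\R=\bigoplus_lV^{(l)}$ and $V=V^{(1)}$. Hyperbolic space $\cH$ is one sheet of $\{z\in V:Q(z)=-1\}$. Its tangent space at $z$ is the positive definite space $z^\perp$. Let $\Gamma\subset\SO(\bV)$ be a torsion-free arithmetic group preserving $\cH$. It acts freely and properly, with quotient $M$.

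\subsection{The cycles $c(T)$}

For $X=(X_1,\dots,X_m)\in V^m$ we have the linear map
\[
u_X:V\to\R^m,\qquad u_X(z)=\big((X_1,z),\dots,(X_m,z)\big).
\]
For $X$ in $\bV^m$ or $V_\infty^m$ we use the component at the first place. Let $c_X=\cH\cap\ker u_X$.

Until Section \ref{sec:mod} we fix a $\Gamma$-stable subset $\Lambda$ of a lattice in $\bV^m$. The subscript $\mu$ of the introduction means that $\Lambda=\mu+\bL^m$. (The weights allowed in \cite{C2}, namely $\Gamma$-invariant Schwartz functions on $\bV(\mathbb A_f)^m$, restrict to finite linear combinations of indicator functions of such sets.) Put $Q(X)=\frac12((X_j,X_{j'}))_{j,j'}$ and
\[
\Lambda_T=\{X\in\Lambda:\ Q(X)=T,\ X_1,\dots,X_m\text{ linearly independent}\}.
\]
The special cycle $c(T)$ is the sum over $X\in\Gamma\backslash\Lambda_T$ of the immersions $\Gamma_X\backslash c_X\to M$, co-oriented by $du_X$. Here $\Gamma_X$ is the stabilizer of $X$.

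If $X\in\Lambda_T$ and $z\in c_X$, then the $X_j$ are independent vectors in $z^\perp$, and also in each $V^{(l)}$ with $l>1$. These spaces are positive definite. Hence $c(T)$ is empty unless $T$ is totally positive definite.

\subsection{Geodesic cycles}

A \emph{closed geodesic cycle} $c:C\to M$ of dimension $m-1$ is a finite disjoint union of maps
\[
\Gamma'\backslash\cH'\to M,\qquad \cH'=\cH\cap V'.
\]
Here $V'\subset V$ has signature $(m-1,1)$, the manifold $\cH'$ is oriented, and $\Gamma'\subset\Gamma$ acts cocompactly on $\cH'$ preserving the orientation. When $m=1$, the orientation of the point $\cH'$ is a sign. This definition includes all unions of closed oriented special cycles of general type in the sense of \cite{C2}. For each component we fix a compact Dirichlet domain $K\subset\cH'$ for $\Gamma'$.

\section{Special forms}\label{sec:forms}

\subsection{Gaussian forms}

For a positive definite $v\in\Sym_m(\R)$, define forms on $\R^m$ by
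\begin{align*}
\varphi_v&=\det(v)^{1/2}e^{-\pi v[w]}\,dw_1\wedge\dots\wedge dw_m,\\
\psi_v&=\tfrac12\det(v)^{1/2}e^{-\pi v[w]}\sum_{j=1}^m(-1)^{j-1}w_j\,dw_1\wedge\dots\wedge\widehat{dw_j}\wedge\dots\wedge dw_m.
\end{align*}
We also regard $\varphi_v$ as a probability measure. If $v=a\,{}^ta$ with $\det a>0$, then $u_X^*\varphi_v$ and $u_X^*\psi_v$ restrict on $\cH$ to the Kudla--Millson form $\varphi^0(Xa)$ and the transgression form $\psi^0(Xa)$ of \cite{C1,C2}.

The form $2\psi_v$ is the contraction of $\varphi_v$ with the radial vector field, so both forms pull back to zero on any hyperplane through $0$. Linearly dependent tuples $X$ therefore contribute zero, and nothing was lost by omitting them from $\Lambda_T$.

Let $h(t,w)=\sqrt t\,w$ for $t>0$. From $d(\sqrt t\,w_j)=\sqrt t\,(dw_j+\frac12w_j\frac{dt}t)$ we get
\begin{equation}\label{eq:dilate}
h^*\varphi_v=\varphi_{tv}+\frac{dt}{t}\wedge\psi_{tv}.
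\end{equation}
The left side is closed. As in \cite{MQ}, this gives the transgression equation
\begin{equation}\label{eq:trans}
t\frac{\partial}{\partial t}\varphi_{tv}=d\psi_{tv}.
\end{equation}

\subsection{Averaging}

We need Siegel's majorant uniformly on compact sets, as in \cite{Ku2}, but with the usual coefficient $1$ lowered to $\frac34$. Fix a norm on $V_\infty^m$.

\begin{lemma}\label{lem:maj}
For $(\tau,z)$ in a compact subset of $\mathfrak H_m^r\times\cH$ there is a single $\delta>0$ such that, with $v=\im\tau^{(1)}$,
\[
\big|q^{Q(X)}\big|\,e^{-\frac34\pi v[u_X(z)]}\le e^{-\delta\|X\|^2}\qquad\text{for all }X\in V_\infty^m.
\]
\end{lemma}

\begin{proof}
The left side is $e^{-\pi P(X)}$ for a quadratic form $P$ that depends continuously on $(\tau,z)$. It suffices to show that $P$ is positive definite. The substitution $X^{(l)}\mapsto X^{(l)}(\im\tau^{(l)})^{-1/2}$ turns $P$ into an orthogonal sum of copies of $(x,x)$ on $V^{(l)}$, $l>1$, and of $(x,x)+\frac34(x,z)^2$ on $V$. Since $(z,z)=-2$, the last form takes the value $(y,y)+\lambda^2$ at $x=y+\lambda z$ with $y\in z^\perp$.
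\end{proof}

For $X\in\Lambda_T$ the factor $q^{Q(X)}$ is constant. So if $Z\subset\cH$ is compact and $B\subset\R^m$ is bounded, the lemma shows that
\begin{equation}\label{eq:finite}
u_X(Z)\cap B=\emptyset\quad\text{for all but finitely many }X\in\Lambda_T.
\end{equation}
For a smooth form $\eta$ on $\R^m$ put
\[
\Theta_T(\eta)=\sum_{X\in\Lambda_T}u_X^*\eta\,\big|_{\cH}.
\]
If $\eta$ has compact support, the sum is locally finite by \eqref{eq:finite}. If $\eta$ is $\varphi_v$ or $\psi_v$, then $u_X^*\eta$ and each of its derivatives in $(z,v)$ are locally bounded by a polynomial in $\|X\|$ times $e^{-\pi v[u_X(z)]}$. By Lemma \ref{lem:maj}, the sum $\sum_T\Theta_T(\eta)q^T$ then converges absolutely as a sum over $X$, locally uniformly and with all derivatives. In each case $\Theta_T(\eta)$ descends to a smooth form on $M$, because $u_{\gamma X}(\gamma z)=u_X(z)$, and $d\Theta_T(\eta)=\Theta_T(d\eta)$.

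\section{Linking numbers}\label{sec:link}

Let $c:C\to M$ be a closed geodesic cycle of dimension $m-1$, and let $s\in H_m(M,c)$ have boundary $[C]$. Thus $s$ is represented by a smooth integral $m$-chain $\sigma$ in $M$ whose boundary is the image of a fundamental cycle of $C$. Another representative differs from $\sigma$ by a boundary and the image of an $m$-chain in $C$. So the integral of a closed $m$-form over $\sigma$ depends only on $s$.

When $c$ and $c(T)$ are disjoint, their linking number with respect to $s$ is defined as usual. One takes $\sigma$ in general position, so that its simplices meet $c(T)$ transversally and only at interior points, and counts these points with signs.

\begin{theorem}\label{thm:link}
The limit $\iota(T;s)=\lim_{t\to\infty}\int_\sigma\Theta_T(\varphi_{tv})$ exists and is independent of $v$. Moreover:
\begin{enumerate}
\item[(i)] $\iota(T;s)\in\frac N2+\Z$, where $N$ is the number of isolated points of the fibre product of $c$ and $c(T)$ over $M$.
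\item[(ii)] If $c$ and $c(T)$ are disjoint, then $\iota(T;s)$ is their linking number. In particular, it is zero unless $T$ is totally positive definite.
\end{enumerate}
\end{theorem}

\subsection{The degree function}

We first push $\sigma$ forward to $\R^m$. Write $\sigma=\sum_jn_j\sigma_j$, and lift each simplex to a map $\tilde\sigma_j:\Delta^m\to\cH$. For $X\in\Lambda_T$ put
\[
g_{j,X}=u_X\circ\tilde\sigma_j:\Delta^m\to\R^m.
\]
By Sard's theorem, almost every $w\in\R^m$ is a regular value of all these maps and lies in none of the sets $g_{j,X}(\partial\Delta^m)$. For such $w$ define
\[
D(w)=\sum_jn_j\sum_{X\in\Lambda_T}\ \sum_{x\in g_{j,X}^{-1}(w)}\sgn\det dg_{j,X}(x)\ \in\Z.
\]
The sum is finite by \eqref{eq:finite}.

The change of variables formula \cite[3.2.5]{Fe} says that $\int f\,|\det dg|=\int\sum_{x\in g^{-1}(w)}f(x)\,dw$ for smooth $g:\Delta^m\to\R^m$ and integrable $f$. Let $\eta$ be $\varphi_v$ or a smooth $m$-form of compact support. The formula gives $\int|D|\,|\eta|\le\sum_{j,X}|n_j|\int_{\Delta^m}|g_{j,X}^*\eta|$, which is finite by Section \ref{sec:forms}. Applying it again with signs gives
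\begin{equation}\label{eq:degree}
\int_\sigma\Theta_T(\eta)=\int_{\R^m}D\,\eta.
\end{equation}
Since $\varphi_{tv}$ concentrates at $0$, we only need to know $D$ near $0$.

\begin{lemma}\label{lem:half}
There are an integer $\ell$ and half-spaces $P_1,\dots,P_N\subset\R^m$, bounded by hyperplanes through $0$, such that
\[
D=\ell+1_{P_1}+\dots+1_{P_N}
\]
almost everywhere on a ball $B$ centered at $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:finite} we can choose an open ball $B$ about $0$ which misses every set $u_X(K)$ that does not contain $0$. Here $X$ runs over $\Lambda_T$, and $K$ over the Dirichlet domains of the components of $c$. Let $\eta$ be a smooth $(m-1)$-form with compact support in $B$. By \eqref{eq:degree} and Stokes' theorem,
\[
\int_{\R^m}D\,d\eta=\int_c\Theta_T(\eta).
\]
A component $\Gamma'\backslash\cH'$ contributes $\sum_{X\in\Lambda_T}\int_Ku_X^*\eta$ to the right side. If $c_X\cap\cH'$ is empty, the term of $X$ vanishes by the choice of $B$. If $c_X\cap\cH'$ contains two points, then $u_X|_{V'}$ has rank at most $m-2$, and the term vanishes again.

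There remain the $X$ for which $c_X\cap\cH'$ is a single point $z$. Their $\Gamma'$-orbits correspond to the isolated points of the fibre product on this component. Each orbit has a member with $z\in K$, so there are finitely many orbits by \eqref{eq:finite}. The stabilizer of $X$ in $\Gamma'$ fixes $z$ and is therefore trivial. So the terms in the orbit of $X$ add up to $\int_{\cH'}u_X^*\eta$.

Now the kernel of $u_X|_{V'}$ is $\R z$, and $\cH'$ is a graph over the complement $V'\cap z^\perp$:
\[
\cH'=\big\{y+\sqrt{1+Q(y)}\,z:\ y\in V'\cap z^\perp\big\}.
\]
Hence $u_X$ maps $\cH'$ diffeomorphically onto the hyperplane $u_X(V')$. With the orientation coming from $\cH'$, this hyperplane is the oriented boundary of one of its two half-spaces, say $P$. Thus $\int_{\cH'}u_X^*\eta=\int_Pd\eta$.

Summing over orbits and components, we find that $\int(D-\sum_{j=1}^N1_{P_j})\,d\eta=0$ for all such $\eta$. So $D-\sum_j1_{P_j}$ has zero distributional gradient on $B$, and is constant almost everywhere on $B$. The constant is an integer because $D$ is integer valued.
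\end{proof}

\subsection{Proof of Theorem \ref{thm:link}}

Let $E=D-\ell-\sum_j1_{P_j}$. The measure $\varphi_{tv}$ has mass $1$ and is invariant under $w\mapsto-w$, so each $P_j$ has measure $\frac12$. By \eqref{eq:degree},
\[
\int_\sigma\Theta_T(\varphi_{tv})=\ell+\frac N2+\int_{\R^m\setminus B}E\,\varphi_{tv}.
\]
Let $b=\inf_{w\notin B}v[w]>0$. For $t\ge1$ the last term is bounded in absolute value by
\[
t^{m/2}e^{-\pi(t-1)b}\int_{\R^m}|E|\,\varphi_v,
\]
which tends to $0$. Hence $\iota(T;s)=\ell+\frac N2$ for every $v$. This proves the first assertion and (i).

For (ii), take $\sigma$ in general position. Then $D(0)$ is defined, and it is the linking number by definition. By \eqref{eq:finite}, compactness of $\Delta^m$ and the inverse function theorem, $D$ is constant near $0$. As $N=0$, we get $\iota(T;s)=\ell=D(0)$. If $T$ is not totally positive definite, then $c(T)$ is empty and $D(0)=0$. \qed

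\begin{remark}
For totally positive definite $T$, the level sets $u_X=w$ descend to a parallel copy of $c(T)$, and $D(w)$ is its intersection number with $\sigma$. Lemma \ref{lem:half} gives
\[
\iota(T;s)=\tfrac12\big(D(w)+D(-w)\big)
\]
for almost every small $w$. So however the cycles meet, $\iota(T;s)$ is the mean of the linking numbers of $c$ with two opposite push-offs of $c(T)$. For $(n,m)=(3,2)$, the half weights and this framing of $c(T)$ already appear in \cite{C1}.
\end{remark}

\section{Non-holomorphic series}\label{sec:nonhol}

In this section the closed geodesic cycle $c$ need not be a boundary. Let
\[
\beta(T,v;c)=-\int_1^\infty\!\!\int_c\Theta_T(\psi_{tv})\,\frac{dt}t,
\qquad
G^*(\tau;c)=\sum_{T\in\Sym_m(F)}\beta(T,v;c)\,q^T,
\]
where $v=\im\tau^{(1)}$ in the series.

\begin{proposition}\label{prp:conv}
The integral $\beta(T,v;c)$ converges absolutely. The series $G^*(\tau;c)$ converges absolutely and locally uniformly.
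\end{proposition}

\begin{proof}
We may assume that $c$ has a single component $\Gamma'\backslash\cH'$. The map $p(t,z)=\sqrt t\,z$ is an open embedding of $(0,\infty)\times\cH'$ in $V'$, and $u_X(p(t,z))=h(t,u_X(z))$ by linearity. The $m$-form $u_X^*\varphi_{tv}$ vanishes on $\cH'$ for dimension reasons. So \eqref{eq:dilate} gives
\[
\frac{dt}t\wedge u_X^*\psi_{tv}=(u_X\circ p)^*\varphi_v\qquad\text{on }(0,\infty)\times\cH'.
\]
If $u_X|_{V'}$ is singular, this form is identically zero. Otherwise $u_X\circ p$ is an open embedding, and
\begin{equation}\label{eq:cone}
\int_1^\infty\!\!\int_K|u_X^*\psi_{tv}|\,\frac{dt}t=\int_{A_X}\varphi_v,
\qquad
A_X=\{\lambda u_X(z):\lambda\ge1,\ z\in K\}.
\end{equation}
Let $z_X\in K$ minimize $v[u_X(z)]$. Then $v[w]\ge v[u_X(z_X)]$ for all $w\in A_X$. Since $\varphi_v=2^me^{-\frac34\pi v[w]}\varphi_{v/4}$ and $\varphi_{v/4}$ has mass $1$, Lemma \ref{lem:maj} gives, in both cases,
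\[
\big|q^{Q(X)}\big|\int_1^\infty\!\!\int_K|u_X^*\psi_{tv}|\,\frac{dt}t
\ \le\ 2^m\big|q^{Q(X)}\big|\,e^{-\frac34\pi v[u_X(z_X)]}
\ \le\ 2^me^{-\delta\|X\|^2}.
\]
Here $\delta>0$ is independent of $X$ and locally uniform in $\tau$. The right side is summable over $X\in\Lambda$, which proves both assertions.
\end{proof}

\begin{remark}
The proof also evaluates the coefficients. For connected $c$,
\[
\beta(T,v;c)=-\sum_{X\in\Lambda_T}\varepsilon_X\int_{A_X}\varphi_v.
\]
Here $\varepsilon_X=0$ if $u_X|_{V'}$ is singular, and otherwise $\varepsilon_X=\pm1$ according as $u_X\circ p$ preserves or reverses orientation.
\end{remark}

\begin{example}\label{ex:zwegers}
Let $m=1$, and let $\sigma$ lift to a path from $z_0$ to $z_1$. With $w_j=u_X(z_j)$, the term of $X$ in $\int_\sigma\Theta_T(\varphi_v)$ is
\[
\int_{w_0}^{w_1}\varphi_v=\Big[\tfrac12\sgn(w)\Big]_{w_0}^{w_1}-\Big[\tfrac12\sgn(w)\erfc\big(\sqrt{\pi v}\,|w|\big)\Big]_{w_0}^{w_1}.
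\]
The two terms contribute to $\iota$ and to $\beta$, and we recover the decomposition of Zwegers \cite{Zw}. The example also confirms the minus sign in $\beta$. The definition in \cite[Section 5]{C2} is written without it, but it is needed when $c$ carries the boundary orientation of $\sigma$.
\end{example}

\section{Modularity}\label{sec:mod}

Now let $n$ be odd, and put $k=\frac{n+1}2$.

\subsection{The Weil representation}

The group $\Sp_m(F)$ is generated by $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and the matrices $\mathbf n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b\in\Sym_m(F)$. It acts on $\mathfrak H_m^r$. For $g$ with lower blocks $g_{21},g_{22}$, the automorphy factor is $j(g,\tau)=\prod_l\det(g_{21}^{(l)}\tau^{(l)}+g_{22}^{(l)})$.

We use Weil's theorem in the following form \cite{We,Ku1}. Since $\dim\bV$ is even, $\Sp_m(F)$ has Weil representations $\omega_f$ on $\mathscr S(\bV(\mathbb A_f)^m)$ and $\omega_\infty$ on $\mathscr S(V_\infty^m)$, and the functional
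\[
\theta(\phi\otimes f)=\sum_{X\in\bV^m}\phi(X)f(X)
\]
is invariant under $\omega_f\otimes\omega_\infty$. For the standard additive character,
\begin{equation}\label{eq:weil}
\omega_\infty(\mathbf n(b))f(X)=e^{2\pi i\sum_l\tr(b^{(l)}Q(X^{(l)}))}f(X),
\qquad
\omega_\infty(J)f=i^{-m(rk-1)}\hat f.
\end{equation}
Here $\hat f$ is the Fourier transform with kernel $\exp(-2\pi i\sum_{l,j}(X_j^{(l)},Y_j^{(l)}))$ and self-dual measure. The number $i^{rk-1}$ is the Weil index of $V_\infty$, whose signature is $(2rk-1,1)$.

Let $\bL\subset\bV$ be an $\cO$-lattice which is even, meaning that $Q(\bL)\subset\mathfrak d^{-1}$. Its dual is $\bL^\#=\{x\in\bV:(x,\bL)\subset\mathfrak d^{-1}\}$. For $\mu\in(\bL^\#/\bL)^m$, let $\phi_\mu$ be the indicator function of the closure of $\mu+\bL^m$ in $\bV(\mathbb A_f)^m$. The span of the $\phi_\mu$ is stable under $\Sp_m(\cO)$. Indeed, at each finite place the integral symplectic group is generated by $J$ and the integral $\mathbf n(b)$, which act by a finite Fourier transform and by diagonal matrices. By definition $\rho_\bL$ is the dual representation, so its matrix entries are given by
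\begin{equation}\label{eq:rho}
\omega_f(g)^{-1}\phi_\mu=\sum_\nu\rho_\bL(g)_{\mu\nu}\,\phi_\nu,\qquad g\in\Sp_m(\cO).
\end{equation}

\subsection{Modular generating series}

Suppose that $\Gamma$ preserves $\bL$ and acts trivially on $\bL^\#/\bL$, so that we may take $\Lambda=\mu+\bL^m$. With $v=\im\tau^{(1)}$, put
\[
\Theta_\bL(\tau)=\sum_{\mu,T}\Theta_{T,\mu}(\varphi_v)\,q^T\mathfrak e_\mu.
\]
The next lemma is due to Kudla and Millson \cite{KM}. We include the classical Gaussian calculation which proves it in our signature.

\begin{lemma}\label{lem:theta}
For $g\in\Sp_m(\cO)$ we have $\Theta_\bL(g\tau)=j(g,\tau)^k\rho_\bL(g)\Theta_\bL(\tau)$.
\end{lemma}

\begin{proof}
It suffices to evaluate both sides at $z\in\cH$ on orthonormal vectors $e_1,\dots,e_m\in z^\perp$. The $\mu$th component of $\Theta_\bL(\tau)$ becomes $\theta(\phi_\mu\otimes f_\tau)$, where $f_\tau(X)=q^{Q(X)}(u_X^*\varphi_v)_z(e_1,\dots,e_m)$. By \eqref{eq:rho} and the invariance of $\theta$, it is enough to show that
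\begin{equation}\label{eq:equiv}
\omega_\infty(g)f_\tau=j(g,\tau)^{-k}f_{g\tau}\qquad\text{for }g\in\Sp_m(F).
\end{equation}
As $j$ is a cocycle, we may check this on generators. It is clear for $\mathbf n(b)$.

For $J$, put $e_0=z/\sqrt2$. Extend $e_0,\dots,e_m$ to an orthogonal basis $(e_\alpha)$ of $V_\infty$ by adding unit vectors, each lying in some $V^{(l)}$. Use the coordinates $x_\alpha=((X_1,e_\alpha),\dots,(X_m,e_\alpha))\in\R^m$. Let $\tau_0=-\overline{\tau^{(1)}}$, and for $\alpha\ge1$ let $\tau_\alpha=\tau^{(l)}$ if $e_\alpha\in V^{(l)}$. Since $u_X(z)=\sqrt2\,x_0$,
\[
f_\tau(X)=\det(v)^{1/2}\det(x_1,\dots,x_m)\prod_\alpha e^{\pi i\tau_\alpha[x_\alpha]}.
\]
For $\Omega\in\mathfrak H_m$, the Fourier transform of $e^{\pi i\Omega[x]}$ on $\R^m$ is $\det(\Omega/i)^{-1/2}e^{-\pi i\Omega^{-1}[y]}$. That of $x\,e^{\pi i\Omega[x]}$ is the same function times $y\Omega^{-1}$. The determinant is linear in each of $x_1,\dots,x_m$, the function $f_\tau$ is even in $x_0$, and $J$ divides $\det(v)^{1/2}$ by $|\det\tau^{(1)}|$. Hence
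\[
\hat f_\tau=\frac{|\det\tau^{(1)}|}{\det\tau^{(1)}}\prod_\alpha\det(\tau_\alpha/i)^{-1/2}\,f_{J\tau}.
\]
The factors with $\alpha=0,1$ are complex conjugates, with product $|\det\tau^{(1)}|^{-1}$. There remain $2k-2$ factors at the first place and $2k$ at each other place. So $\hat f_\tau=i^{m(rk-1)}j(J,\tau)^{-k}f_{J\tau}$, which by \eqref{eq:weil} is \eqref{eq:equiv} for $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Theorem \ref{thm:link}, and Proposition \ref{prp:conv} gives the convergence of $\beta_\mu$ and $G^*_\bL$. By \eqref{eq:trans} and Stokes' theorem, for $R>1$,
\[
\int_\sigma\Theta_{T,\mu}(\varphi_v)=\int_\sigma\Theta_{T,\mu}(\varphi_{Rv})-\int_1^R\!\!\int_c\Theta_{T,\mu}(\psi_{tv})\,\frac{dt}t.
\]
Letting $R\to\infty$, we see that the left side equals $\iota_\mu(T;s)+\beta_\mu(T,v;c)$. The series $\int_\sigma\Theta_\bL$ and $G^*_\bL$ converge absolutely and locally uniformly. So does their termwise difference $I_\bL$, which is therefore holomorphic. This proves (b). Finally,
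\[
I_\bL(\tau;s)+G^*_\bL(\tau;c)=\int_\sigma\Theta_\bL(\tau),
\]
and (c) follows from Lemma \ref{lem:theta}.
\end{proof}

\end{document}
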